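\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,hyperref}
\usepackage[lined,boxed]{algorithm2e}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}

\title{Permutations sortable with $k$ stacks in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knuth described the permutations that one stack can sort, and Pierrot and Rossin showed how to recognize those that two stacks in series can sort.
In this article we consider an arbitrary number of stacks and show that there is essentially a single obstruction.
If the largest complete separable permutation contained in $\sigma$ has size $2^h$, then the number of stacks needed to sort $\sigma$ is $\Omega(h/\log h)$ and $O(h\log\log h)$.
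The first bound is optimal, and so is the second up to the factor $\log\log h$.
We obtain a polynomial algorithm which sorts with $O(k\log k\log\log k)$ stacks any permutation sortable with $k$ stacks.
We also determine the order of the number of stacks needed by every permutation class.
It is bounded if the class omits a separable permutation, and it is $\Theta(\log n/\log\log n)$ for every other proper class.
\end{abstract}

\section{Introduction}

Stack sorting goes back to Knuth, who studied first one stack \cite{Knuth68} and then several stacks in series \cite{Knuth73}.
Tarjan \cite{Tarjan72} extended the model to acyclic networks of stacks and queues, and many variants have followed (see \cite{Bona03,Vatter26}).

We consider $k$ stacks in series, with a permutation $\sigma=\sigma_1\ldots\sigma_n$ as input.
A move pushes the next input element on the first stack, transfers the top of a stack to the following stack, or sends the top of the last stack to the output.
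We denote by $s(\sigma)$ the least $k$ for which some sequence of moves outputs $1\,2\ldots n$.
We study three questions:
\begin{enumerate}
\item Characterization: which patterns force $s(\sigma)$ to be large?
\item Decision: can one estimate $s(\sigma)$, and sort $\sigma$ with few stacks, in polynomial time?
\item Classes: which permutation classes can be sorted by one fixed machine?
\end{enumerate}

Knuth \cite{Knuth68} proved that $s(\sigma)\le 1$ if and only if $\sigma$ avoids $231$.
For two stacks there are already infinitely many minimal unsortable permutations, as shown by Murphy \cite{Murphy02}.
Pierrot and Rossin analysed the \emph{pushall} sortings with two stacks, where every element enters before any leaves \cite{PR13a}.
From this they derived a polynomial test for $s(\sigma)\le 2$ \cite{PR13b}, which answers the first case of a question of Atkinson \cite{EV05}.

For an arbitrary number of stacks, the literature deals mostly with the worst case.
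The maximum of $s$ over permutations of size $n$ lies between $\frac12\log n-O(1)$ and $\log n+O(1)$ (see \cite{Knuth73,Schaeffer12}; logarithms are in base $2$).
Murphy \cite[Proposition 262]{Murphy02} turns a permutation that $k$ stacks cannot sort into one that $k+1$ stacks cannot sort (see also \cite{Vatter26}).
Constructions of this kind already show that $s$ is unbounded on separable permutations.
We know of no earlier converse, and of no approximation of $s(\sigma)$ with a ratio better than the trivial $O(\log n)$.

In this article we prove such a converse.
Let $\theta_0=1$, and let $\theta_{h+1}$ consist of two consecutive copies of $\theta_h$, the second one lying above the first if $h$ is even and below it if $h$ is odd.
Thus $\theta_1=12$, $\theta_2=3412$ and $\theta_3=34127856$ (see Figure~\ref{fig:theta}).
We call these the \emph{complete separable permutations}.
The \emph{height} $h(\sigma)$ is the largest $h$ such that $\sigma$ contains the pattern $\theta_h$.
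Our answers to the three questions are as follows.
\begin{enumerate}
\item There are absolute constants $c,C>0$ such that every $\sigma$ of height $h\ge4$ satisfies
\[
c\,\frac{h}{\log h}\ \le\ s(\sigma)\ \le\ C\,h\log\log h
\]
(Theorem~\ref{thm:main}).
The lower bound is attained, and the upper bound cannot be replaced by $o(h)$.
\item An algorithm, polynomial in $n$ independently of $k$, sorts with $O(k\log k\log\log k)$ stacks every permutation sortable with $k\ge4$ stacks (Theorem~\ref{thm:algo}).
\item A class is sortable with a bounded number of stacks if and only if it omits a separable permutation.
Every other proper class needs $\Theta(\log n/\log\log n)$ stacks (Theorem~\ref{thm:classes}).
\end{enumerate}

Several of our tools come from earlier work.
We use the method of Marcus and Tardos \cite{MT04} as sharpened by Cibulka and Kyn\v{c}l \cite{CK17}, and the greedy merging of Guillemot and Marx \cite{GM14}.
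Bonnet, Bourneuf, Geniet and Thomass\'e \cite{BBGT24} color the parts of a partition to remove crossings, and then treat the parts and the quotient separately.
We follow the same plan.
Their theorem factors pattern-avoiding permutations into separable ones, so it does not bound $s$ by itself; we need it only in the second case of Theorem~\ref{thm:classes}.
Finally, Proposition~\ref{prop:first} combines the upper left quadrants of \cite{PR13b} with a coloring close to the one used by Davies and McCarty for circle graphs \cite{DM21}.

\bigskip
We now fix the notation.
A \emph{diagram} is a finite set of points of the plane with distinct abscissas and distinct ordinates.
We identify $\sigma$ with the diagram $\{(i,\sigma_i)\}$, and a diagram with the permutation to which it is order isomorphic.
The \emph{patterns} of $\sigma$ are then its subsets.
A \emph{class} is a set of permutations closed under taking patterns, and it is \emph{proper} if it omits some permutation.
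We write $Av(B)$ for the class of permutations having no pattern in $B$.

The \emph{inflation} $\tau[\pi^{(1)},\ldots,\pi^{(m)}]$ is obtained by replacing the $i$th point of $\tau$ by a small copy of $\pi^{(i)}$, called a \emph{block}.
We set $\alpha\oplus\beta=12[\alpha,\beta]$ and $\alpha\ominus\beta=21[\alpha,\beta]$.
A permutation is \emph{separable} if it can be built from $1$ with $\oplus$ and $\ominus$ \cite{BBL98}.
If $\alpha$ and $\beta$ are patterns of $\theta_h$, then $\alpha\oplus\beta$ and $\alpha\ominus\beta$ are patterns of $\theta_{h+2}$.
Hence the separable permutations are exactly the patterns of the $\theta_h$.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=.22]
\draw[help lines] (0,0) grid (16,16);
\foreach \y [count=\x] in {11,12,9,10,15,16,13,14,3,4,1,2,7,8,5,6}
  \fill (\x-.5,\y-.5) circle (9pt);
\draw[very thick] (7,-1) -- (7,17);
\draw[very thick] (-1,13) -- (17,13);
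\end{tikzpicture}
\caption{The diagram of $\theta_4$, and a cross whose four quadrants are nonempty.\label{fig:theta}}
\end{center}
\end{figure}

Section~\ref{sec:packet} introduces packet sorting, a variant of stack sorting which behaves well under inflation, and settles the case of separable permutations.
Section~\ref{sec:coloring} shows how to color a permutation of small height so that each color splits into simpler pieces.
This gives a first upper bound and the theorem on classes.
Section~\ref{sec:optimal} refines the method to reach the almost linear bound and the algorithm.
Section~\ref{sec:conclusion} lists the questions left open.

\section{Stack sorting vs packet sorting}\label{sec:packet}

In this section we measure a sorting by two numbers: how many stacks it uses, and in how many of them a given element has to wait.
The second number is what allows several tasks to share the same stacks.

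\subsection{Packet passes}

All our words have distinct letters.
Sorting a diagram means transforming its \emph{input word}, which lists its points from left to right, into its \emph{output word}, which lists them from bottom to top.

A \emph{pass} is a transformation of a word by a single stack.
It is well known that $k$ stacks in series are equivalent to $k$ successive passes (see \cite{Schaeffer12}).
In one direction, record the order in which the letters leave each stack.
In the other, run the last pass, and whenever a pass needs a letter, run the previous one until it provides it.

\begin{defn}
In a \emph{packet pass}, the word is cut into factors called \emph{packets}, and each packet goes through the stack as if it were one letter, its internal order being unchanged.
A letter is \emph{free} if it forms a packet by itself and is popped immediately after being pushed.
Otherwise it is \emph{held}.

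A transformation $A\to B$ \emph{has cost} $(k,\ell)$ if it can be done by at most $k$ packet passes, each letter being held at most $\ell$ times.
A diagram has cost $(k,\ell)$ if the transformation of its input word into its output word has.
\end{defn}

\begin{lem}\label{lem:simulation}
If $\sigma$ has cost $(k,\ell)$, then $s(\sigma)\le 2k$.
\end{lem}
\begin{proof}
A packet pass is simulated by two passes.
The first one reverses each packet.
The second one pushes the letters of each packet in a row and pops them in a row, which reverses the packet again.
\end{proof}

The following rules will be used without further mention.

\begin{rem}\label{rem:rules}
\begin{enumerate}
\item A pass has cost $(1,1)$. This applies to the reversal of any family of disjoint factors.
\item Costs add when transformations are composed, and do not increase when letters are deleted.
\item One can add \emph{idle} passes, in which all letters are free.
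So if each $A_i\to B_i$ has cost $(k,\ell)$, then so has $A_1\ldots A_m\to B_1\ldots B_m$.
\item If $A\to B$ has cost $(k,\ell)$, then $B\to A$ has cost $(k+2,\ell+2)$.
Indeed, running the operations backwards transforms the reverse of $B$ into the reverse of $A$ with the same held letters.
\end{enumerate}
\end{rem}

\subsection{Decompositions and packet sorting}

We give three ways of assembling sortings.
In the first one, the numbers of passes are not added.

\begin{prop}\label{prop:inflation}
If $\tau$ has cost $(k_1,\ell_1)$ and each $\pi^{(i)}$ has cost $(k_2,\ell_2)$, then $\tau[\pi^{(1)},\ldots,\pi^{(m)}]$ has cost $\big(\max(k_1,\ell_1+k_2),\ \ell_1+\ell_2\big)$.
\end{prop}
\begin{proof}
Add idle passes to the sorting of $\tau$ so that it has $\max(k_1,\ell_1+k_2)$ passes, and replace every letter by its block.
When a letter is held, its block travels inside a packet and its internal order does not change.
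When a letter is free, nothing else moves between the arrival and the departure of its block.
We can then apply any packet pass to this block, on top of the current content of the stack.
The $i$th letter is free at least $k_2$ times.
We use these occasions to perform in order the passes which sort $\pi^{(i)}$, followed by idle passes.
\end{proof}

The second one is a radix sort.

\begin{prop}\label{prop:merge}
Let $a\ge1$ and $b\ge2$ be integers.
If a diagram is colored with at most $b^a$ colors and each color class has cost $(k,\ell)$, then the diagram has cost $(k+4ab,\ \ell+6a)$.
\end{prop}
\begin{proof}
Write each color with $a$ digits in base $b$, and fix one of the $a$ positions.
For $i=0,\ldots,b-1$, perform a pass in which the letters having digit $i$ stay in the stack until the end, all other letters being free.
The letters are now grouped by digit, each group being in reverse order.
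One more pass reverses each group.
This stable sort on one digit has cost $(b+1,2)$.

Doing this for each position, starting from the least significant one, transforms any word $A$ into $A_1\ldots A_m$, where $A_j$ is the subword of color $j$.
The cost is $(a(b+1),2a)$.
If $A$ and $B$ are the input and output words, then
\[
A\to A_1\ldots A_m\to B_1\ldots B_m\to B
\]
has cost $(k+2a(b+1)+2,\ \ell+4a+2)$, which is at most the announced one.
\end{proof}

The third one extends Proposition~\ref{prop:inflation} to blocks which may lie in the gaps of one another.

\begin{defn}
A partition of a diagram is \emph{noncrossing} if neither the input word nor the output word has a subword $p\,q\,p'q'$ with $p,p'$ in one part and $q,q'$ in another.

Choose two points in each part, possibly equal.
The \emph{representative} of the part is the point of the plane having the abscissa of the first and the ordinate of the second.
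The representatives form a diagram, called a \emph{quotient} of the partition.
\end{defn}

\begin{prop}\label{prop:gluing}
Let $P$ be a diagram with a noncrossing partition.
If some quotient has cost $(k_1,\ell_1)$ and each part has cost $(k_2,\ell_2)$, then $P$ has cost $\big(\max(k_1,\ell_1+k_2)+10,\ \ell_1+\ell_2+10\big)$.
\end{prop}
\begin{proof}
Let $A$ be the input word.
Push its letters one by one, and pop a whole part as soon as its last letter has been pushed.
The part is then on top of the stack, because a letter of an unfinished part lying above one of its letters would give a crossing.
A second pass reverses each part.
We obtain, at cost $(2,2)$, a word $A'$ in which the parts are factors, have the same internal order as in $A$, and are ordered by their last letters in $A$.
Define $B'$ in the same way from the output word $B$.
Then $B'\to B$ has cost $(4,4)$.

The transformation $A'\to B'$ is the sorting of an inflation of some permutation $\tau$ by the parts.
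Scan $A$, push the name of a part at the point giving the abscissa of its representative, and pop this name at the last point of the part.
As the partition is noncrossing, this is a legal pass.
It transforms the input word of the quotient into the order of the parts in $A'$.
Similarly one pass transforms the output word of the quotient into the order of the parts in $B'$.
So $\tau$ has cost $(3,3)+(k_1,\ell_1)+(1,1)$, and Proposition~\ref{prop:inflation} gives the result.
\end{proof}

\subsection{Separable permutations}

\begin{prop}\label{prop:separable}
A separable permutation of size $n\ge4$ is sortable with $O(\log n/\log\log n)$ stacks.
\end{prop}
\begin{proof}
Fix an integer $q\ge2$.
We prove by induction on $D$ that a separable permutation $\sigma$ of size at most $q^D$ has cost $(16q+7D,\,7D)$.
This is clear for $D=0$.

Let $D\ge1$, and assume that $\sigma$ has size greater than $q^{D-1}$.
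Consider a binary tree which describes the construction of $\sigma$ with $\oplus$ and $\ominus$.
Call a node \emph{large} if it has more than $q^{D-1}$ leaves below it.
There are fewer than $q$ large nodes without a large child, so the large nodes can be partitioned into fewer than $q$ downward paths.
The nodes which are not large but have a large parent are the blocks of an inflation $\sigma=\tau[\pi^{(1)},\ldots,\pi^{(m)}]$.

Color each block according to the path containing its parent, the label $\oplus$ or $\ominus$ of its parent, and whether it is a first or a second child.
This uses at most $4q$ colors.
Each color class is monotone in $\tau$.
For instance, the first child of a node $\oplus$ lies below and to the left of all blocks attached further down the same path; the three other cases are symmetric.
By Proposition~\ref{prop:merge} with $a=1$ and $b=4q$, the permutation $\tau$ has cost $(16q+1,7)$.
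Proposition~\ref{prop:inflation} completes the induction.

We conclude by taking $q=\lceil\sqrt{\log n}\,\rceil$ and $D=\lceil\log n/\log q\rceil$.
\end{proof}

We now show that this is optimal.
For $\varepsilon\in\{-1,1\}^h$, order the set $\{0,1\}^h$ as follows: $x<_\varepsilon y$ if $\varepsilon_ix_i<\varepsilon_iy_i$ at the first index $i$ where $x$ and $y$ differ.
The points of $\theta_h$ can be indexed by $\{0,1\}^h$ so that the input order is given by $(1,\ldots,1)$ and the output order by a vector $\alpha$ whose signs alternate.

\begin{lem}\label{lem:onepass}
Suppose that a set $X\subseteq\{0,1\}^h$ enters a stack in the order $<_\varepsilon$.
Then some subset of size at least $|X|/(h+1)$ leaves it in the order $<_{\varepsilon'}$, where $\varepsilon'$ is obtained by negating a (possibly empty) suffix of $\varepsilon$.
\end{lem}
\begin{proof}
For $x\in X$, let $x^*$ be the last element of $X$ pushed before $x$ is popped.
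Let $j(x)$ be the first index where $x$ and $x^*$ differ, with $j(x)=h+1$ if $x^*=x$.
Let $j$ be the most frequent value of $j(x)$.
Take $x<_\varepsilon y$ with $j(x)=j(y)=j$, and let $i$ be the first index where $x$ and $y$ differ.

If $i<j$, then $x^*$ and $x$ have the same first $i$ digits.
So $x^*<_\varepsilon y$, and $x$ leaves before $y$.

If $i\ge j$, then $x<_\varepsilon x^*$ and $y<_\varepsilon y^*$ force $x_j=y_j$.
So $y$ and $x$ have the same first $j$ digits, and $y<_\varepsilon x^*$.
Hence $y$ is pushed above $x$ and leaves before it.

The claim follows by negating $\varepsilon_j,\ldots,\varepsilon_h$.
\end{proof}

\begin{thm}\label{thm:theta}
We have $s(\theta_h)\ge\lfloor h/2\rfloor/\log(2h+2)$ for all $h$, and $s(\theta_h)=\Theta(h/\log h)$.
\end{thm}
\begin{proof}
Suppose that $k$ passes sort $\theta_h$, and apply Lemma~\ref{lem:onepass} $k$ times.
We get a set $X$ of size at least $2^h/(h+1)^k$ which is output in an order $<_\varepsilon$, where $\varepsilon$ has at most $k$ changes of sign.

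The orders $<_\varepsilon$ and $<_\alpha$ coincide on $X$.
So the first index where two elements of $X$ differ belongs to $S=\{i\mid\varepsilon_i=\alpha_i\}$.
The elements of $X$ are therefore determined by their digits in $S$, and $|X|\le2^{|S|}$.
At least $\lfloor h/2\rfloor-k$ of the pairs $\{1,2\},\{3,4\},\ldots$ carry equal signs in $\varepsilon$, and each such pair contains an index outside $S$.
Thus
\[
2^h/(h+1)^k\le 2^{h-\lfloor h/2\rfloor+k},
\]
which is the lower bound.
The upper bound is Proposition~\ref{prop:separable} with $n=2^h$.
\end{proof}

\section{Sorting and coloring}\label{sec:coloring}

We turn to the converse: a permutation of small height can be sorted with few stacks.

\subsection{The rank of a diagram}

It is convenient to replace the height by a more symmetric parameter.

\begin{defn}
Let $M$ be a finite subset of the plane.
A \emph{cross} consists of a vertical line and a horizontal line which avoid $M$.
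It cuts $M$ into four \emph{quadrants}.
The \emph{rank} of $M$ is defined as follows: $\rk(\varnothing)=-1$; $\rk(M)\ge0$ if $M$ is nonempty; and for $t\ge0$, $\rk(M)\ge t+1$ if and only if some cross has four quadrants of rank at least $t$.
\end{defn}

The rank is invariant under the symmetries of the square and does not increase when points are deleted.
It does not increase either under a map $(x,y)\mapsto(\varphi(x),\psi(y))$ with $\varphi$ and $\psi$ nondecreasing, since a cross of the image can be pulled back.
We identify a $0$-$1$ matrix with the set of positions of its ones.
Merging consecutive rows or columns, and deleting empty ones, are maps of this kind.

\begin{lem}\label{lem:rankheight}
Every permutation satisfies $\rk(\sigma)\le h(\sigma)$.
\end{lem}
\begin{proof}
If the four quadrants of a cross contain $\theta_t$, then the two pairs of opposite quadrants give $\theta_t\oplus\theta_t$ and $\theta_t\ominus\theta_t$.
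One of these is $\theta_{t+1}$, and the result follows by induction.
\end{proof}

We next show that matrices of small rank are sparse.
The Marcus--Tardos theorem applied to $\theta_{t+1}$ would give a linear bound, but we need a constant which is only exponential in $t$.

\begin{lem}\label{lem:dense}
Let $t\ge0$.
A matrix with $w$ rows and columns in total, and with $m\ge8^{t+1}w^{3/2}$ ones, has rank at least $t$.
\end{lem}
\begin{proof}
The case $t=0$ is clear, so let $t\ge1$.
Among the submatrices on consecutive rows and columns, take one which maximizes $\lambda=m/w^{3/2}$, and replace the matrix by it.
As $\lambda\ge64$, we have $w\le m/64$.
A row or a column has at most $w$ ones, so there is a cross each line of which has at least $m/2-w$ ones on either side.

Let $R$ be a quadrant.
The two quadrants adjacent to $R$ have $w$ rows and columns in total.
By maximality of $\lambda$, one of them has at most $\lambda(w/2)^{3/2}=m/\sqrt8$ ones.
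Together with $R$ it forms one side of a line, so $R$ has at least $m/2-m/64-m/\sqrt8\ge m/8$ ones.
By induction $R$ has rank at least $t-1$.
\end{proof}

The passage from this bound to a linear one follows \cite{MT04,CK17}.

\begin{prop}\label{prop:sparse}
There are constants $c_t=2^{O(t+1)}$ such that an $n\times n$ matrix of rank at most $t$ has at most $c_tn$ ones.
\end{prop}
\begin{proof}
Let $e(n)$ be the maximum number of ones, and set $K=8^{t+2}$ and $u=30^4K^{10}$.
By Lemma~\ref{lem:dense}, a matrix of rank at most $t$ with $w$ rows and columns in total has fewer than $Kw^{3/2}$ ones.

Cut a $un\times un$ matrix of rank at most $t$ into squares of size $u\times u$.
At most $e(n)$ squares are nonempty.
Call a square \emph{wide} (resp.\ \emph{tall}) if it has at least $3K\sqrt u$ nonempty columns (resp.\ rows).
If $u$ wide squares used the same columns, then contracting each of them to a row would give a $u\times u$ matrix of rank at most $t$ with at least $3Ku^{3/2}>K(2u)^{3/2}$ ones.
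So there are at most $un$ wide squares, and likewise at most $un$ tall ones.

By deleting its empty rows and columns, we see that any other square has at most
\[
K(6K\sqrt u)^{3/2}\le15K^{5/2}u^{3/4}=u/2
\]
ones.
Hence $e(un)\le\frac u2e(n)+2u^3n$.
By induction $e(n)\le4u^2n$ when $n$ is a power of $u$, so $c_t=4u^3$ works for all $n$.
\end{proof}

\subsection{Coloring the cells}

From now on we set $d_t=6c_t$.
In this subsection $P$ is a diagram of size $n\ge1$ and of rank at most $t$.

\begin{defn}
A \emph{schedule} of $P$ is a word made of two symbols $p^+$ and $p^-$ for each $p\in P$, in which the $p^+$ appear in the input order and the $p^-$ in the output order.
A \emph{division} cuts the schedule into factors called \emph{periods}.
For two periods $I$ and $J$, possibly equal, the \emph{cell} $P(I,J)$ is the set of points $p$ with $p^+\in I$ and $p^-\in J$.
This cell is \emph{incident} to $I$ and to $J$.
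\end{defn}

The condition $p^+\in I$ defines a vertical strip of $P$, and the condition $p^-\in J$ a horizontal strip.
We call them the \emph{strips} of the cell.

\begin{lem}\label{lem:divisions}
Any schedule of $P$ admits divisions $\mathcal D_1,\ldots,\mathcal D_{2n}$, each refining the previous one, such that $\mathcal D_i$ has $i$ periods and each of them is incident to at most $d_t$ nonempty cells of $\mathcal D_i$.
\end{lem}
\begin{proof}
In $\mathcal D_{2n}$ each period is one symbol and is incident to one nonempty cell.
Suppose that $\mathcal D_i$ is built, with $i\ge2$.
Its nonempty cells form an $i\times i$ matrix of rank at most $t$, so there are at most $c_ti$ of them.
Form $\lfloor i/2\rfloor\ge i/3$ disjoint pairs of consecutive periods.
A cell is incident to at most two pairs, so some pair is incident to at most $6c_t$ nonempty cells.
Merge this pair to obtain $\mathcal D_{i-1}$.
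The number of nonempty cells incident to any other period does not increase.
\end{proof}

\begin{defn}
The \emph{cell tree} has for nodes at depth $i$ the nonempty cells of $\mathcal D_i$.
The parent of such a node is the cell of $\mathcal D_{i-1}$ which contains it.

Suppose that some nodes are \emph{marked}, and that every point belongs to a marked node.
The \emph{part} $X^\circ$ of a marked node $X$ is the set of points for which $X$ is the deepest marked node containing them.
We order the marked nodes by increasing depth, breaking ties arbitrarily.
\end{defn}

Nodes at different depths are considered distinct even when they contain the same points.
The root is $P$, the leaves are single points, and each node has at most four children.
The nonempty parts form a partition of $P$.

\begin{lem}\label{lem:coloring}
The marked nodes can be colored with $2d_t$ colors so that the following holds.
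If $Y$ precedes $X=P(I,J)$ and has the same color, then no point of $Y^\circ$ has a symbol in $I$ or in $J$.
In particular, the nonempty parts of one color form a noncrossing partition of their union.
\end{lem}
\begin{proof}
We color the marked nodes in order.
Let $X=P(I,J)$ have depth $i$.
A point $p$ with a symbol in $I$ or $J$ belongs to a cell $W$ of $\mathcal D_i$ incident to $I$ or $J$.
There are at most $2d_t-1$ such nonempty cells, since $X$ is incident to both periods.
If $p\in Y^\circ$ and $Y$ precedes $X$, then $Y$ has depth at most $i$.
So $Y$ is the deepest marked node on the path from the root to $W$, and it is determined by $W$.
Hence at most $2d_t-1$ colors are forbidden for $X$.

For the last claim, $X^\circ$ lies in the two strips of $X$, and both strips avoid $Y^\circ$.
\end{proof}

\subsection{A first bound}

\begin{prop}\label{prop:first}
Every diagram of rank at most $t$ has cost $(k,k)$ with $k=O((t+1)^2)$.
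\end{prop}
\begin{proof}
A letter is held at most once in each pass, so it is enough to count packet passes.
The empty diagram needs none.
Let $t\ge0$, and suppose that $k$ packet passes suffice for every diagram of rank at most $t-1$.
We show that $k+O(t+1)$ suffice for a diagram $P$ of rank at most $t$.

Each point of $P$ determines four open quadrants, and one of them has rank at most $t-1$.
Otherwise a cross passing very close to the point would give $\rk(P)\ge t+1$.
Color each point according to the direction of such a quadrant.
By Proposition~\ref{prop:merge} we may treat the four colors separately.
A horizontal or vertical reflection reverses the input or the output word, which takes one pass.
So, at the price of $O(1)$ passes, we may assume that the upper left quadrant $U(z)$ of every point $z\in P$ has rank at most $t-1$.

\paragraph{The schedule.}
Repeat the following step.
Let $z$ be the lowest point such that $z^-$ is not yet written.
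If $z^+$ is written, write $z^-$.
Otherwise write the next symbol $p^+$ in the input order.

In the resulting schedule each $p^+$ precedes $p^-$, and we say that $p$ is \emph{present} between these two symbols.
At any time, the present points lie in $\{z\}\cup U(z)$ for some $z$.
It is enough to check this just after a step writing a symbol $p^+$.
The point $z$ of this step is equal to $p$ or to the right of $p$, and no present point is below it, as required.

\paragraph{The parts.}
In the cell tree, mark the nodes $P(I,J)$ with $I\ne J$ whose parent has the form $P(L,L)$.
Every point lies in exactly one marked node, at the depth where its two symbols are first separated.
So $X^\circ=X$ for each marked node $X=P(I,J)$.
Moreover $L$ consists of $I$ followed by $J$, and all points of $X$ are present at the end of $I$.
After the removal of at most one point, $X$ therefore has rank at most $t-1$.
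By Proposition~\ref{prop:merge}, it is sortable with $k+O(1)$ packet passes.

\paragraph{The quotients.}
Apply Lemma~\ref{lem:coloring} and fix a color.
Take any point of each part of this color as its representative.
Let $p\in X$ and $q\in Y$ be two representatives, where $Y$ precedes $X=P(I,J)$.
As $I$ and $J$ are consecutive, neither $q^+$ nor $q^-$ lies between $p^+$ and $p^-$.
So the schedule restricted to the representatives is well parenthesized.
Reading $p^+$ as a push and $p^-$ as a pop, it sorts the quotient in one pass.

By Proposition~\ref{prop:gluing}, each color class is sortable with $k+O(1)$ packet passes.
We conclude by Proposition~\ref{prop:merge} with $b=2$ and $a=\lceil\log(2d_t)\rceil=O(t+1)$.
\end{proof}

\subsection{Sortable classes}

The preceding bound is enough to answer our third question.
For a class $\mathcal C$, let $s_{\mathcal C}(n)$ be the maximum of $s(\sigma)$ over the permutations of $\mathcal C$ of size at most $n$.
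We use the following result of Bonnet, Bourneuf, Geniet and Thomass\'e \cite[Theorem 1.1]{BBGT24}:
\emph{for every permutation $\pi$ there is an integer $k_\pi$ such that every permutation avoiding $\pi$ is a product of at most $k_\pi$ separable permutations.}

\begin{thm}\label{thm:classes}
Let $\mathcal C$ be a nonempty permutation class.
\begin{enumerate}
\item If $\mathcal C$ omits a separable permutation, then $s_{\mathcal C}(n)=O(1)$.
\item If $\mathcal C$ is proper and contains all separable permutations, then $s_{\mathcal C}(n)=\Theta(\log n/\log\log n)$.
\item If $\mathcal C$ contains all permutations, then $s_{\mathcal C}(n)=\Theta(\log n)$.
\end{enumerate}
Here the implied constants depend on $\mathcal C$.
\end{thm}
\begin{proof}
In the first case $\mathcal C$ omits some $\theta_h$.
By Lemma~\ref{lem:rankheight} its members have rank less than $h$, and we apply Proposition~\ref{prop:first} and Lemma~\ref{lem:simulation}.

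In the second case $\mathcal C$ contains $\theta_{\lfloor\log n\rfloor}$, and Theorem~\ref{thm:theta} gives the lower bound.
Let $\pi\notin\mathcal C$.
By the result quoted above, the sorting of a member of $\mathcal C$ is a composition of at most $k_\pi$ transformations, each of which is the sorting of a separable permutation.
Proposition~\ref{prop:separable} gives the upper bound.

The third case is due to Knuth \cite{Knuth73}.
\end{proof}

\begin{cor}\label{cor:networks}
The class $Av(B)$ is sortable by some finite acyclic network of stacks and queues if and only if $B$ contains a separable permutation.
\end{cor}
\begin{proof}
A queue is simulated by two stacks in series: when an element is requested and the second stack is empty, transfer the whole first stack to it.
An acyclic network of stacks is simulated by the same stacks placed in series in a topological order, an element being pushed and immediately popped in each stack that it has to skip.
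So a network of $m$ stacks and queues is simulated by $2m$ stacks in series.

By Theorem~\ref{thm:classes}, a suitable network exists if and only if $Av(B)$ omits a separable permutation.
As patterns of separable permutations are separable, this means that $B$ contains one.
\end{proof}

For example, one fixed series of stacks sorts all of $Av(1324)$, whereas no finite acyclic network sorts $Av(2413)$.

\section{An almost optimal bound}\label{sec:optimal}

In Proposition~\ref{prop:first}, each coloring lowers the rank by one.
In this section we use two colorings to divide it by two.
All implied constants are absolute.

\subsection{The rank of a quotient}

\begin{lem}\label{lem:quotient}
Let $r\ge1$, and let $P$ be a diagram of rank at most $2r-1$.
A noncrossing partition of $P$ whose parts all have rank at least $r+1$ has a quotient of rank at most $r$.
\end{lem}
\begin{proof}
For each part $E$, choose a cross which cuts $E$ into four quadrants of rank at least $r$.
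Let $x_E$ be the largest abscissa of a point of $E$ to the left of its vertical line.
Let $y_E$ be the largest ordinate of a point of $E$ below its horizontal line.
The points $(x_E,y_E)$ form a quotient $Q$.
In this proof, rectangles are bounded by horizontal and vertical lines which avoid $P$.

We first show that if a rectangle $R$ contains three points of $Q$, then $\rk(P\cap R)\ge r$.
Each of the three corresponding parts has a point in the vertical strip spanned by $R$.
At most one of them has points on both sides of this strip.
Indeed, suppose that $E$ and $E'$ both do, and let $p\in E$ and $p'\in E'$ be in the strip, say with $p$ to the left of $p'$.
Then a point of $E'$ to the left of the strip, followed by $p$, $p'$ and a point of $E$ to the right of the strip, would form a crossing.
In the same way, at most one of the three parts has points both above and below the horizontal strip spanned by $R$.

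So one of them, say $E$, misses a side of each strip.
If $E$ has no point to the left of the vertical strip, then its points of abscissa at most $x_E$ are all in the strip.
If it has no point to the right, then its points of abscissa greater than $x_E$ are all in the strip.
The same holds for ordinates.
Hence one of the four chosen quadrants of $E$ is contained in $R$, which proves the claim.

We now prove by induction on $j\ge0$ that $\rk(Q\cap R)\ge j+1$ implies $\rk(P\cap R)\ge j+r$.
For $j=0$, the rectangle contains at least four points of $Q$ and the claim applies.
For $j\ge1$, take a cross which cuts $Q\cap R$ into quadrants of rank at least $j$, and move it slightly so that it avoids $P$.
It cuts $R$ into four rectangles, in each of which $P$ has rank at least $j-1+r$.

Taking $j=r$ and a rectangle containing $P$, we see that $\rk(Q)\ge r+1$ would give $\rk(P)\ge2r$.
\end{proof}

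\subsection{Halving the rank}

\begin{prop}\label{prop:halving}
Let $r\ge2$, $a\ge1$ and $b\ge2$ be integers with $b^a\ge2d_{2r-1}$.
If every diagram of rank at most $r$ has cost $(k,\ell)$, then every diagram of rank at most $2r-1$ has cost
\[
\big(k+\ell+O(ab),\ 2\ell+O(a)\big).
\]
\end{prop}
\begin{proof}
Let $P$ be a diagram with $r<\rk(P)\le2r-1$.
Take any schedule, for instance the pushall one where all $p^+$ precede all $p^-$, and build its cell tree.
Call a node \emph{heavy} if its rank is at least $r+1$, and \emph{light} otherwise.
The root is heavy, the leaves are light, and the parent of a heavy node is heavy.

Link each heavy node to one of its heavy children, if it has any.
This partitions the heavy nodes into downward paths, each ending at a node whose children are all light.
For a heavy node $X$, let $L(X)$ be the union of its light children.
For a path $\gamma$, let $E_\gamma$ be the union of the $L(X)$ for $X\in\gamma$.

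\paragraph{Sorting one set $E_\gamma$.}
Mark all heavy nodes, so that $X^\circ=L(X)$.
This set is a union of at most four diagrams of rank at most $r$, so it has cost $(k+O(1),\ell+O(1))$ by Proposition~\ref{prop:merge}.

Apply Lemma~\ref{lem:coloring} and fix a color.
Let $X_1,\ldots,X_m$ be the nodes of $\gamma$ which have this color and a nonempty part, by increasing depth.
Choose representatives $p_i\in L(X_i)$.
For $i<m$, the points $p_{i+1},\ldots,p_m$ belong to $X_{i+1}$, while $p_i$ is outside both strips of $X_{i+1}$.
So they all lie in the same quadrant of $p_i$.
Group the points $p_i$ according to the direction of this quadrant, putting $p_m$ in any group.
Each of the four groups is monotone, so the quotient has cost $(O(1),O(1))$ by Proposition~\ref{prop:merge}.

By Proposition~\ref{prop:gluing}, $L(X_1)\cup\dots\cup L(X_m)$ has cost $(k+O(1),\ell+O(1))$.
There are at most $b^a$ colors, so by Proposition~\ref{prop:merge} the set $E_\gamma$ has cost $(k+O(ab),\ell+O(a))$.

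\paragraph{Sorting $P$.}
Now mark only the top node of each path.
The parts are then the sets $E_\gamma$.
Each of them contains the last node of its path, so it has rank at least $r+1$.

Apply Lemma~\ref{lem:coloring} again and fix a color.
The parts of this color form a noncrossing partition of a subset of $P$.
By Lemma~\ref{lem:quotient} it has a quotient of rank at most $r$, and thus of cost $(k,\ell)$.
By Proposition~\ref{prop:gluing}, the color class has cost $(k+\ell+O(ab),\,2\ell+O(a))$.
Proposition~\ref{prop:merge} assembles the colors within the same bound.
\end{proof}

It remains to choose the bases $b$.
The steps of small rank use few passes, so they can afford a large base, in which letters are held less often.

\begin{thm}\label{thm:main}
There is a constant $C$ such that every permutation $\sigma$, of height $h$, satisfies
\[
\frac{\lfloor h/2\rfloor}{\log(2h+2)}\ \le\ s(\sigma)\ \le\ C\,(h+1)\log\log(h+4).
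\]
\end{thm}
\begin{proof}
A sorting of $\sigma$ induces a sorting of its pattern $\theta_h$, so the lower bound follows from Theorem~\ref{thm:theta}.

Set $r_j=2^j+1$, so that $r_j=2r_{j-1}-1$.
Let $N\ge0$ be minimal with $\rk(\sigma)\le r_N$.
For $0\le j\le N$ we define a cost $(k_j,\ell_j)$ valid for all diagrams of rank at most $r_j$.
By Proposition~\ref{prop:first}, we can take absolute constants for $k_0$ and $\ell_0$.

By Proposition~\ref{prop:sparse}, there is a constant $\kappa$ with $\log(2d_{r_j})\le\kappa2^j$ for all $j$.
For $1\le j\le N$, set
\[
b_j=2^{\lceil(N-j+1)/2\rceil}\qquad\text{and}\qquad a_j=\left\lceil\frac{\kappa\,2^{j+1}}{N-j+1}\right\rceil .
\]
Then $b_j^{a_j}\ge2d_{r_j}$, and Proposition~\ref{prop:halving} gives
\[
\ell_j=2\ell_{j-1}+O(a_j)\qquad\text{and}\qquad k_j=k_{j-1}+\ell_{j-1}+O(a_jb_j).
\]
The first relation yields, for all $j\le N$,
\[
\frac{\ell_j}{2^j}\le\ell_0+O\left(\sum_{i=1}^N\Big(\frac1{2^i}+\frac1{N-i+1}\Big)\right)=O(\log(N+2)).
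\]
Moreover $a_jb_j=O(2^{(N+j)/2})$, and these terms sum to $O(2^N)$.
Hence $k_N=O(2^N\log(N+2))$.
Finally $2^N=O(\rk(\sigma)+1)$, and we conclude by Lemmas~\ref{lem:simulation} and~\ref{lem:rankheight}.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:theta}, $\theta_h$ attains the lower bound up to a constant factor.
On the other hand, some permutations of size $n$ need $\frac12\log n-O(1)$ stacks \cite{Knuth73}, and their height is at most $\log n$.
So the upper bound cannot be replaced by $o(h)$.
\end{rem}

\subsection{The algorithm}

All the proofs above are constructive.
Algorithm~\ref{algo:sort} puts them together, with $N$, $r_j$, $a_j$ and $b_j$ as in the proof of Theorem~\ref{thm:main}.
The first call is $\mathrm{Sort}(\sigma,N)$.

\medskip
\begin{algorithm}[H]
\KwData{An integer $j\le N$ and a diagram $P$ of rank at most $r_j$.}
\KwResult{A sorting of $P$ of cost $(k_j,\ell_j)$.}
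If $j=0$, return the sorting of Proposition~\ref{prop:first}\;
If $\rk(P)\le r_{j-1}$, return $\mathrm{Sort}(P,j-1)$\;
Build the cell tree and the paths of heavy nodes, with $r=r_{j-1}$\;
Call $\mathrm{Sort}(X,j-1)$ for each light child $X$ of a heavy node\;
Assemble the results into sortings of the sets $E_\gamma$\;
Color the sets $E_\gamma$, and call $\mathrm{Sort}(Q,j-1)$ for the quotient $Q$ that Lemma~\ref{lem:quotient} gives for each color\;
Assemble and return a sorting of $P$ as in Proposition~\ref{prop:halving}, with $a=a_j$ and $b=b_j$\;
\caption{$\mathrm{Sort}(P,j)$\label{algo:sort}}
\end{algorithm}

\begin{thm}\label{thm:algo}
Given a permutation $\sigma$ of size $n$, one can compute in time polynomial in $n$ a sorting of $\sigma$ by stacks in series with the following property.
For every $k\ge4$ such that $s(\sigma)\le k$, it uses $O(k\log k\log\log k)$ stacks.
In particular, $s(\sigma)$ can be approximated in polynomial time within a factor $O(\log\log n\cdot\log\log\log n)$.
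\end{thm}
\begin{proof}
The rank of a diagram, and a cross which witnesses it, are found by dynamic programming: rectangles define $O(n^4)$ subsets, and each has $O(n^2)$ crosses to try.
The divisions of Lemma~\ref{lem:divisions} and the colorings of Lemma~\ref{lem:coloring} are built greedily.
The assembling steps are the explicit constructions of Section~\ref{sec:packet}.
So each call takes polynomial time outside its recursive calls.

Let $t=\rk(\sigma)$.
We have $4^t\le n$, so $2^N=O(\log n)$.
A call on $P$ makes calls on diagrams of total size at most $2|P|$, because the light children are disjoint and the quotients have one point for each set $E_\gamma$.
The recursion has depth $N$.
It is followed by at most three rounds of the induction of Proposition~\ref{prop:first}, each of which recurses on disjoint subsets.
Hence the total size of all the diagrams treated is $O(2^Nn)=O(n\log n)$, and the running time is polynomial.

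After the conversion of Lemma~\ref{lem:simulation}, the sorting uses $O((t+1)\log\log(t+4))$ stacks.
If $s(\sigma)\le k$, then $\lfloor t/2\rfloor\le k\log(2t+2)$ by Lemma~\ref{lem:rankheight} and Theorem~\ref{thm:theta}.
So $t=O(k\log k)$, which gives the first claim.
The second one follows since $s(\sigma)\le\log n+O(1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that a single family of patterns determines the number of stacks needed to sort a permutation, up to a factor polylogarithmic in this number.
This leads to a polynomial approximation algorithm, and to an exact description of the classes that a finite acyclic network of stacks and queues can sort.

Several questions remain.
We do not know whether the factor $\log\log h$ can be removed from Theorem~\ref{thm:main}.
Even then the height would determine $s(\sigma)$ only up to a factor $\log h$, so an approximation within a constant factor would need a finer parameter.
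It would also be interesting to know how the constants in the second case of Theorem~\ref{thm:classes} depend on the class.
Finally, our method loses constant factors at every step and says nothing about exact enumeration, even for two stacks.

\begin{thebibliography}{99}

\bibitem{Bona03}
M.~B\'ona.
A survey of stack-sorting disciplines.
\emph{Electron. J. Combin.}, 9(2):A1, 2003.

\bibitem{BBGT24}
\'E.~Bonnet, R.~Bourneuf, C.~Geniet and S.~Thomass\'e.
Factoring pattern-free permutations into separable ones.
In \emph{Proceedings of SODA}, 2024. arXiv:2308.02981.

\bibitem{BBL98}
P.~Bose, J.~F.~Buss and A.~Lubiw.
Pattern matching for permutations.
\emph{Inform. Process. Lett.}, 65:277--283, 1998.

\bibitem{CK17}
J.~Cibulka and J.~Kyn\v{c}l.
Better upper bounds on the F\"uredi--Hajnal limits of permutations.
In \emph{Proceedings of SODA}, pages 2280--2293, 2017. arXiv:1607.07491.

\bibitem{DM21}
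J.~Davies and R.~McCarty.
Circle graphs are quadratically $\chi$-bounded.
\emph{Bull. Lond. Math. Soc.}, 53:673--679, 2021.

\bibitem{EV05}
M.~Elder and V.~Vatter.
Problems and conjectures presented at the Third International Conference on Permutation Patterns.
arXiv:math/0505504, 2005.

\bibitem{GM14}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{Proceedings of SODA}, pages 82--101, 2014.

\bibitem{Knuth68}
D.~E.~Knuth.
\emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}.
Addison-Wesley, 1968.

\bibitem{Knuth73}
D.~E.~Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, 1973.

\bibitem{MT04}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A}, 107:153--160, 2004.

\bibitem{Murphy02}
M.~M.~Murphy.
\emph{Restricted permutations, antichains, atomic classes and stack sorting}.
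PhD thesis, University of St Andrews, 2002.

\bibitem{PR13a}
A.~Pierrot and D.~Rossin.
2-stack pushall sortable permutations.
arXiv:1303.4376, 2013.

\bibitem{PR13b}
A.~Pierrot and D.~Rossin.
2-stack sorting is polynomial.
arXiv:1304.2860, 2013.

\bibitem{Schaeffer12}
L.~Schaeffer.
An improved lower bound for stack sorting.
arXiv:1212.0836, 2012.

\bibitem{Tarjan72}
R.~E.~Tarjan.
Sorting using networks of queues and stacks.
\emph{J. ACM}, 19:341--346, 1972.

\bibitem{Vatter26}
V.~Vatter.
An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting.
\emph{Discrete Math. Theor. Comput. Sci.}, 28(1), 2026. arXiv:2602.16355.

\end{thebibliography}
\end{document}
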